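\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,booktabs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{fact}{Fact}
\newtheorem{mainresult}{Main Result}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\br}{\mathrm{br}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{How Complex Do Contracts Get?\\ Tight Query and Communication Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal offers a contract to an agent who may take any subset of $n$ actions, with rewards given by a set function $f$ and costs by a set function $c$. D\"utting, Feldman, Gal-Tzur and Rubinstein (SODA'26) proved that the optimal contract requires exponentially many demand queries when $f$ is submodular and $c$ is additive, and gave related supply-query and communication bounds.

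We determine the complexity at every accuracy. For all $0\le\eps\le 1/2$, a $(1-\eps)$-optimal contract takes $\Theta\big(\sum_{i=1}^n\min\{2^i,1/\eps\}\big)$ queries. The same bound holds for communication augmented with best-response queries. In particular, the answer is $\Theta(n/\eps)$ when $\eps\ge2^{-n/2}$, which improves the best known algorithm and shows that the improvement is final. For $\eps=0$, the deterministic query complexity is exactly $2^n-1$, even for coverage rewards.

We also settle two remaining approximation questions. If $f$ and $c$ are both supermodular, a $\rho$-approximation needs $\Omega(2^n/\rho)$ best-response queries, which answers a question of Deng, Li and Liu. If $f$ is submodular, $c$ is additive or supermodular, and only polynomially many value queries are allowed, the best approximation ratio is $2^{\Theta(n\log\log n/\log n)}$.
\end{abstract}

\section{Introduction}

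Contract theory asks how to pay for work that cannot be observed. When the work consists of many interacting actions, finding a good contract becomes a computational problem. The standard model for this problem is due to D\"utting, Ezra, Feldman and Kesselheim \cite{DEFK21}. An agent (he) chooses a set $S\subseteq[n]$, pays $c(S)$, and generates expected reward $f(S)$ for a principal (she). She commits in advance to give him a fraction $\alpha$ of the reward. He then maximizes $\alpha f(S)-c(S)$, and she keeps $(1-\alpha)f(S)$.

For supermodular $f$ and submodular $c$, the best $\alpha$ can be found efficiently \cite{DFG24}. D\"utting, Feldman, Gal-Tzur and Rubinstein \cite{DFGR26} showed that the other combinations of these classes are exponentially hard, even with an oracle for the agent's best response. Approximation is easier. Deng, Li and Liu \cite{DLL26} find a $(1-\eps)$-optimal contract with $O(n\log n/\eps)$ queries for any subadditive $f$. They complement this with a $2^{\Omega(n)}$ lower bound at $\eps=\Theta(2^{-n})$, and note that it does not cover constant or inverse-polynomial $\eps$. In this work we give matching bounds over the whole range.

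\subsection{Our Contribution}

Table~\ref{tab:results} compares our bounds with the earlier ones. Most are expressed through
\[
Q(n,\eps)=\sum_{i=1}^n\min\{2^i,1/\eps\}=
\begin{cases}
\Theta\big(\eps^{-1}\log(\eps2^{n+1})\big)&\text{if }2^{-n}\le\eps\le1/2,\\
2^{n+1}-2&\text{if }0\le \eps\le2^{-n}.
\end{cases}
\]

\begin{table}[t]
\centering\small
\begin{tabular}{p{5.4cm}p{5.2cm}p{4.3cm}}
\toprule
\textbf{Problem}&\textbf{Earlier work}&\textbf{This work}\\
\midrule
Exact; submodular $f$, additive $c$, or additive $f$, supermodular $c$ & $\Omega(2^n/n^2)$ queries \cite{DFGR26} & exactly $2^n-1$ (deterministic)\\[3pt]
$(1-\eps)$-optimal; same classes & $O(n\log n/\eps)$ queries, and $2^{\Omega(n)}$ at $\eps=\Theta(2^{-n})$ \cite{DLL26} & $\Theta(Q(n,\eps))$\\[3pt]
Exact; communication with best responses & $\Omega(2^n/\sqrt n)$ bits, given $\mathrm{poly}(n)$ queries \cite{DFGR26} & $\Theta(2^n)$ bits plus queries\\[3pt]
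Ratio $\rho$; supermodular $f$ and $c$, with best responses & open \cite{DLL26} & $\Omega(2^n/\rho)$\\[3pt]
$\mathrm{poly}(n)$ value queries; submodular $f$, additive or supermodular $c$ & no constant ratio in polynomial time unless $\mathsf{P}=\mathsf{NP}$ \cite{EFS24} & ratio $2^{\Theta(n\log\log n/\log n)}$\\
\bottomrule
\end{tabular}
\caption{Summary of results. All our lower bounds are unconditional.}
\label{tab:results}
\end{table}

\paragraph{Query Complexity.} Our first result sharpens the main theorem of \cite{DFGR26}.

\begin{mainresult}[Theorems~\ref{thm:exact}, \ref{thm:query} and \ref{thm:scheme}]
Let $f$ be submodular and $c$ additive, or $f$ additive and $c$ supermodular.
\begin{itemize}
\item For every $0\le\eps\le1/2$, both the deterministic and the randomized query complexity of a $(1-\eps)$-optimal contract are $\Theta(Q(n,\eps))$.
\item The deterministic query complexity of the optimal contract is exactly $2^n-1$. In the first setting this holds even for coverage rewards.
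\end{itemize}
\end{mainresult}

Thus, in the worst case, demand queries do not save even one query over reading all of $f$. The upper bound needs only that \emph{one} of $f$ and $c$ is subadditive. It improves both the $O(n\log n/\eps)$ bound for subadditive rewards \cite{DLL26} and the $O(n^2/\eps)$ bound for subadditive costs \cite{DEFK25,DFGR26}.

\paragraph{Communication Complexity.} As in \cite{DFGR26}, one party holds $f$, another holds $c$, and both can query best responses. We drop the restriction to polynomially many queries, and charge one unit for each bit and each query.

\begin{mainresult}[Theorems~\ref{thm:cc} and \ref{thm:scheme}, Proposition~\ref{prop:protocol}]
Let $f$ be submodular and $c$ submodular or supermodular, with $O(n)$-bit values. For every $0\le\eps\le1/2$, a $(1-\eps)$-optimal contract has cost $\Theta(Q(n,\eps))$. The lower bound also holds when $f$ and $c$ are both supermodular.
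\end{mainresult}

The $\Omega(2^n)$ bound for the exact problem persists when $f$ and $c$ are both coverage functions. This addresses the question in \cite{DFGR26} about strict subclasses.

\paragraph{The Limits of Approximation.} The main question left in \cite{DLL26} is whether monotone rewards beyond the subadditive class admit approximation with a number of queries independent of the bit length. They do not.

\begin{mainresult}[Theorem~\ref{thm:ladder}]
If $f$ and $c$ are both supermodular, a $\rho$-approximation needs $\Omega(2^n/\rho)$ queries, or $\Omega(2^n/\rho)$ bits plus best-response queries, for $\rho$ up to a constant fraction of $2^n$.
\end{mainresult}

Without a best-response oracle, \cite{DFGR26} rule out efficient protocols with any finite ratio when $f$ and $c$ are both submodular or both supermodular. For submodular $f$ and supermodular $c$ they prove hardness only for the exact problem. That case behaves differently.

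\begin{mainresult}[Theorem~\ref{thm:value}]
Let $f$ be submodular and $c$ supermodular, and let $\log_2n\le s\le n/576$. The best approximation ratio achievable with $2^{\Theta(s)}$ value queries is $s^{\Theta(n/s)}$. The lower bound holds even if one function is additive. It also holds for $2^s$ bits of communication.
\end{mainresult}

\paragraph{Scope of the Results.} The lower bounds in Main Results 1, 2 and 4 use numbers of polynomial length. Main Result 3 uses exponentially long numbers. Long numbers are unavoidable there, because of the weakly polynomial scheme of \cite{DEFK21}. Randomized algorithms must meet their guarantee with probability $2/3$, and Main Result 4 makes no claim about expected revenue. We do not determine the complexity for coverage rewards at large $\eps$, and we prove no matching upper bounds for growing $\rho$ in the presence of a best-response oracle.

\subsection{Our Techniques}

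\paragraph{Hiding a Penalty.} The proof in \cite{DFGR26} adds a hidden bonus to one set of an equal-revenue instance. A bonus is visible to any query for which that set is nearly optimal. Bounding the number of such sets requires their sparse-demand property and loses a factor $n^2$. We hide a \emph{penalty} instead. A penalty is invisible unless the query would have returned the penalized set, so each query tests one location. It still changes the optimum, because making one set worse makes the next set cheaper to incentivize.

\paragraph{Counting Scales.} With binary weights on the actions, there are $\Theta(Q(n,\eps))$ total weights that pairwise differ by a factor $1+\eps$. We can hide a penalty at half of them. Conversely, a doubling argument shows that no subadditive function has more than $O(Q(n,\eps))$ such values. An adaptive search turns this count into an algorithm.

\paragraph{Masking Progress.} For the bound without an oracle, we interleave two sequences of actions at widely separated scales. A constant-gap disjointness gadget decides which sequence is profitable. A gadget on $k$ actions can mask a growth in welfare by a factor $\Theta(k)$, and $\Theta(n/k)$ gadgets can be stacked.

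\subsection{Related Work}

\paragraph{Combinatorial Contracts.} Exact algorithms are known for gross-substitutes rewards \cite{DEFK21}, ultra rewards \cite{FY25}, and supermodular rewards \cite{DDPP24,DFG24}; see the survey \cite{Fel25}. Our closest predecessor is \cite{DFGR26}. From it we take the communication model, the binary weights, the use of equal revenue, and the reduction from disjointness. The harmonic numbers also appear in its instance with supermodular costs. Ezra, Feldman and Schlesinger \cite{EFS24} read the answer to a hard problem off the scale of an approximate contract, as we do in Section~\ref{sec:value}.

\paragraph{Further Techniques.} Geometric search over contracts is used in \cite{DEFK21,DEFK25,DLL26}, and for continuous actions in \cite{KLW26}. Our search skips regions that the current best value rules out, an idea familiar from global optimization \cite{Shu72}. Planting local modifications of a submodular function around well-separated sets is in the spirit of Dobzinski and Vondr\'ak \cite{DV13}.

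\subsection{Organization}

Section~\ref{sec:model} gives the model and two lower-bound tools. Section~\ref{sec:exact} treats the exact problem. Sections~\ref{sec:curve} and \ref{sec:ladder} prove lower bounds for small error and for large ratios. Section~\ref{sec:scheme} gives the matching algorithm, and Section~\ref{sec:value} treats approximation without a best-response oracle.

\section{Model and Preliminaries}\label{sec:model}

\paragraph{The Optimal Contract Problem.} The functions $f,c:2^{[n]}\to\mathbb R_{\ge0}$ are monotone and vanish on $\emptyset$. Scaling both by one factor does not change the problem, so we do not insist on $f\le1$. The \emph{welfare} is $w=f-c$, and $W=\max_Sw(S)$.

We describe a contract by the principal's \emph{share} $x=1-\alpha\in[0,1]$. The best response $\br(x)$ maximizes $w(S)-xf(S)$. Ties go to the higher reward, and then follow a fixed order. Write
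\[
F(x)=f(\br(x)),\qquad R(x)=xF(x),\qquad \OPT=\max_xR(x).
\]
We call $R(x)$ the \emph{revenue}. A share is $(1-\eps)$-\emph{optimal} if $R(x)\ge(1-\eps)\OPT$, and a $\rho$-\emph{approximation} if $R(x)\ge\OPT/\rho$. For $y\ge0$ let $U(y)=\max_S(w(S)-yf(S))$, so that $U(y)=0$ for $y\ge1$.

\paragraph{Structure of the Optimal Contract.} The following facts are standard \cite{DRT19,DEFK21}.

\begin{observation}\label{obs:basic}
\begin{enumerate}
\item[(a)] If $x<x'$, $S=\br(x)$ and $S'=\br(x')$, then $f(S)\ge f(S')$ and $c(S)-c(S')\ge(1-x')(f(S)-f(S'))$.
\item[(b)] $U(x)-U(2x)\le R(x)\le w(\br(x))$.
\item[(c)] $W/2^n\le\OPT\le W$.
\end{enumerate}
\end{observation}
\begin{proof}
Optimality of $S$ and $S'$ gives $(1-x')(f(S)-f(S'))\le c(S)-c(S')\le(1-x)(f(S)-f(S'))$, which implies (a). For (b), evaluate $\br(x)$ at $2x$, and use $U(x)\ge0$. For (c), note that $W=U(0)-U(1)=\int_0^1F$. The step function $F$ has at most $2^n$ steps, each of area at most $\OPT$. The upper bound follows from (b).
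\end{proof}

Let $N=2^n-1$ and $a(S)=\sum_{i\in S}2^{i-1}$, and let $S_t$ be the set with $a(S_t)=t$. We identify a function $g$ on $[0,N]$ with the set function $g(a(S))$.

\begin{observation}\label{obs:envelope}
Let $f$ and $w$ be piecewise linear functions of $a(S)$, with breakpoints at integers $0=t_0<\dots<t_M\le N$. Suppose that $f$ is strictly increasing and $w$ is constant on $[t_M,N]$. Let $x_k$ be the slope of $w$ divided by the slope of $f$ on $[t_{k-1},t_k]$. If $1>x_1>\dots>x_M>0$, then for $x>0$ we have $\br(x)=S_{t_k}$, where $k$ is the number of thresholds $x_i$ that are at least $x$. In particular, every optimal share is a threshold.
\end{observation}
\begin{proof}
The slope of $w-xf$ on $[t_{k-1},t_k]$ has the sign of $x_k-x$, and it is negative after $t_M$.
\end{proof}

\paragraph{Set Functions and Oracles.} A function $v$ is \emph{submodular} if all its \emph{second differences} $v(S\cup\{i,j\})-v(S\cup\{i\})-v(S\cup\{j\})+v(S)$, for distinct $i,j\notin S$, are at most $0$. It is \emph{supermodular} if they are all at least $0$. Concave functions of $a(S)$ are submodular, and convex ones are supermodular. A \emph{coverage} function has the form $\sum_{T\neq\emptyset}\lambda_T\mathbf 1[S\cap T\ne\emptyset]$ with all $\lambda_T\ge0$. Additive functions are coverage functions, and coverage functions are submodular. Monotone submodular functions are \emph{subadditive}, meaning $v(S\cup T)\le v(S)+v(T)$.

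In the \emph{query model}, a function assumed to be additive is given for free, and four kinds of queries are allowed. A value query returns $f(S)$ and $c(S)$. A demand query with prices $\pi$ returns a maximizer of $f(S)-\sum_{i\in S}\pi_i$, with ties going to higher $f$. A supply query returns a maximizer of $\sum_{i\in S}\pi_i-c(S)$, with ties going to higher $c$. A best-response query returns $\br(x)$. For $x<1$, this is a demand query when $c$ is additive and a supply query when $f$ is additive.

In the \emph{communication model}, Alice holds $f$, Bob holds $c$, and they share randomness. Each may privately make best-response queries, and one of them outputs a share. The \emph{cost} is the worst-case number of bits plus queries. Unless stated otherwise, algorithms and protocols succeed with probability at least $2/3$, and $n$ is sufficiently large.

\paragraph{Penalties.} A \emph{penalty} is a nonnegative set function $p$. We apply it by replacing $f$ with $f-p$, or $c$ with $c+p$. A query \emph{touches} the set that it evaluates or returns.

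\begin{lemma}\label{lem:penalty}
If a query touches $S$ and $p(S)=0$, then applying $p$ does not change the answer. Consequently, let $J$ instances arise from one base instance through penalties with disjoint supports, and suppose that no share is a correct output for two of them. Then solving all of them takes $\Omega(J)$ queries.
\end{lemma}
\begin{proof}
For value queries the first claim is clear. For the other queries, $S$ keeps its objective value and its tie-breaking value. Every other set either keeps both or becomes less preferred.

For the second claim, fix the coins of a $q$-query algorithm and run it on the base instance. It touches at most $q$ supports. On all remaining instances it gives the same output, which is correct for at most one. So its success probability on a random instance is at most $(q+1)/J$.
\end{proof}

\paragraph{Set Disjointness with Probes.} Alice holds $X\subseteq[J]$, Bob holds $Y\subseteq[J]$, and they must decide whether $X\cap Y=\emptyset$. We write $X_j,Y_j$ for the indicator bits. A \emph{probe} lets a party privately read one bit of the other's input. Announcing each probed position would cost $\log J$ bits. The next lemma, proved in Appendix~\ref{app:disj}, avoids this loss.

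\begin{lemma}\label{lem:disj}
Every protocol for disjointness uses $\Omega(J)$ bits plus probes.
\end{lemma}

\begin{corollary}\label{cor:disj}
Let $(f_X,c_Y)_{X,Y\subseteq[J]}$ be instances in which either party can find any best response, and its reward, with $O(1)$ probes. Suppose that for some $\theta$, we have $\OPT\le\theta$ when $X\cap Y=\emptyset$, and otherwise every correct output has revenue above $\theta$. Then every protocol for these instances has cost $\Omega(J)$.
\end{corollary}
\begin{proof}
Replace each query by probes. The party holding the output computes its revenue with $O(1)$ further probes and announces whether it exceeds $\theta$.
\end{proof}

\section{Query Complexity of the Exact Optimum}\label{sec:exact}

\begin{theorem}\label{thm:exact}
Let $n\ge2$. Suppose that $f$ is a coverage function and $c$ is additive, or that $f$ is additive and $c$ is supermodular. An algorithm that finds an optimal contract with error probability at most $\xi$ makes at least $(1-2\xi)(2^n-1)$ queries in expectation on some instance. The deterministic query complexity is exactly $2^n-1$.
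\end{theorem}

We construct an instance whose unique optimal share stops being optimal when any one nonempty set is penalized. It is based on the harmonic numbers $H_t=\sum_{i\le t}1/i$.

\begin{lemma}\label{lem:coverage}
If $v(\emptyset)=0$ and $|v(S)-H_{a(S)}|<2^{-n^2-n}$ for all $S$, then $v$ is a coverage function.
\end{lemma}
\begin{proof}
By inclusion--exclusion, $v(S)=\sum_{T\ne\emptyset}\lambda_T\mathbf 1[S\cap T\ne\emptyset]$, where
\[
\lambda_T=\sum_{T'\subseteq T}(-1)^{|T'|+1}v\big(([n]\setminus T)\cup T'\big).
\]
First take $v=H$, and put $b=a([n]\setminus T)$. Since $H_t=\int_0^1\frac{1-z^t}{1-z}\,dz$,
\[
\lambda_T=\int_0^1\frac{z^{b}\prod_{i\in T}(1-z^{2^{i-1}})}{1-z}\,dz
\ge\int_0^1z^b(1-z)^{|T|-1}dz
=\frac{(|T|-1)!}{(b+1)\cdots(b+|T|)}\ge2^{-n^2},
\]
using $b+|T|\le N$. The allowed perturbation changes each $\lambda_T$ by less than $2^{-n^2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
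The upper bound is attained by evaluating all nonempty sets. For the lower bound, let $\delta=2^{-n^2-3n}$. Define $\varphi^0(t)=H_t$ for $t<N$ and $\varphi^0(N)=H_N+\delta/N$. For $k\in[N]$, obtain $\varphi^k$ by lowering $\varphi^0(k)$ by $\delta$. For a large $K$, let $I_k$ be the instance
\[
(f,c)=(Ka+\varphi^k,\;Ka)\qquad\text{or}\qquad (f,c)=(Ka,\;Ka-\varphi^k),
\]
according to the setting. Thus $I_k$ is $I_0$ with a penalty on $S_k$ alone.

Since $4\delta<N^{-2}$, the increments $d_t=\varphi^k(t)-\varphi^k(t-1)$ are positive and strictly decreasing. Together with Lemma~\ref{lem:coverage}, this puts every $I_k$ in the required class. Observation~\ref{obs:envelope} applies, with $x_t=d_t/(K+d_t)$ in the first setting and $x_t=d_t/K$ in the second. In both, $R(x_t)\to td_t$ as $K\to\infty$. Fix $K$ so that $|R(x_t)-td_t|<\delta/3$ for all $t$ and $k$.

In $I_0$ we have $td_t=1$ for $t<N$, and $Nd_N=1+\delta$. So the last threshold, which we call $x^*$, is the unique optimal share. We claim that $x^*$ is not optimal in any $I_k$ with $k\ge1$.
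\begin{itemize}
\item If $k\le N-2$, then $x^*$ keeps its revenue, while $(k+1)d_{k+1}\ge1+2\delta$. So $x_{k+1}$ is better.
\item If $k\in\{N-1,N\}$, then $d_N$ changes, and every earlier increment still exceeds $(1+\delta)/N$. So $x^*$ is not a threshold.
\end{itemize}
The algorithm therefore outputs $x^*$ with probability at least $1-\xi$ on $I_0$, and at most $\xi$ on $I_k$. By Lemma~\ref{lem:penalty}, the two runs coincide until $S_k$ is touched. Hence the run on $I_0$ touches $S_k$ with probability at least $1-2\xi$. Each query touches one set, so summing over $k\in[N]$ completes the proof.
\end{proof}

\section{Query and Communication Hardness at Every Accuracy}\label{sec:curve}

\begin{theorem}\label{thm:query}
Let $0\le\eps\le1/2$. If $f$ is submodular and $c$ is additive, or $f$ is additive and $c$ is supermodular, then finding a $(1-\eps)$-optimal contract takes $\Omega(Q(n,\eps))$ queries.
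\end{theorem}

\begin{theorem}\label{thm:cc}
Let $0\le\eps\le1/2$. If $f$ and $c$ are both submodular, or both supermodular, or $f$ is submodular and $c$ is supermodular, then every protocol for a $(1-\eps)$-optimal contract has cost $\Omega(Q(n,\eps))$.
\end{theorem}

Both theorems hold for instances with $O(n)$-bit integer values. Here we prove them for $\eps\le1/128$. For larger $\eps$ we have $Q(n,\eps)=\Theta(n)$, and they follow from Theorem~\ref{thm:ladder} with $\rho=2$.

\subsection{An Almost Equal Revenue Instance}

Fix $m\in[n]$ and a power of two $\gamma\le2^{-m-4}$, and let $K=2^{n+8}/\gamma$. Let $0=t_0<t_1<\dots<t_M$ be the integers in $[0,N]$ of the form $u2^e$, with integers $0\le u<2^m$ and $e\ge0$. Counting them by binary length gives $M=Q(n,2^{-m})/2$. The gaps $\Delta_k=t_k-t_{k-1}$ satisfy
\begin{equation}\label{eq:grid}
\Delta_{k+1}\in\{\Delta_k,2\Delta_k\},\qquad t_{k+1}\ge(1+2^{-m})t_k\ge(1+16\gamma)t_k.
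\end{equation}
Let $d_k=\lfloor K/t_k\rfloor/K$. Then $1-\gamma/256\le t_kd_k\le1$, and hence $d_k\ge(1+15\gamma)d_{k+1}$. Let $\varphi$ be the continuous function with $\varphi(0)=0$, slope $d_k$ on $[t_{k-1},t_k]$, and slope $0$ after $t_M$.

For $j\le J=\lfloor M/2\rfloor$, let $p_j$ be the tent function that vanishes outside $(t_{2j-2},t_{2j})$ and has its peak at $t_{2j-1}$, of height $\gamma d_{2j}\Delta_{2j}\le\gamma$. Its first slope lies in $[0,2\gamma d_{2j-1}]$, and its second slope is $-\gamma d_{2j}$. For $X,Y\subseteq[J]$, define
\begin{equation}\label{eq:family}
f_X=Ka+(\beta+1)\varphi-\sum_{j\in X}p_j,\qquad c_Y=Ka+(\beta-1)\varphi+\sum_{j\in Y}p_j .
\end{equation}
The parameter $\beta$ selects the class:
\begin{equation}\label{eq:classes}
\begin{array}{c|ccccc}
\beta&2&1\ (Y=\emptyset)&0&-1\ (X=\emptyset)&-2\\\hline
f&\text{submodular}&\text{submodular}&\text{submodular}&\text{additive}&\text{supermodular}\\
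c&\text{submodular}&\text{additive}&\text{supermodular}&\text{supermodular}&\text{supermodular}
\end{array}
\end{equation}

\begin{proposition}\label{prop:curve}
The functions in \eqref{eq:family} are monotone and belong to the classes in \eqref{eq:classes}. Observation~\ref{obs:envelope} applies, and
\[
\big|\tfrac12R(x_k)-\sigma_k\big|\le\gamma/50,\qquad\big|\tfrac12Kt_kx_k-\sigma_k\big|\le\gamma/50,
\]
where $\sigma_{2j}=1+\gamma(X_j+Y_j)/2$, and $\sigma_k\in[1-2\gamma,1]$ for odd $k$. In particular, $x_k$ lies in the window $\Xi_k=\frac{2}{Kt_k}[1-3\gamma,1+3\gamma]$, and these windows are pairwise disjoint.
\end{proposition}
\begin{proof}
Adding tents to $\varphi$, or subtracting them, changes each slope by a factor in $[1-2\gamma,1+2\gamma]$. Since $\frac{1+2\gamma}{1-2\gamma}<1+15\gamma$, the result is still concave. This gives \eqref{eq:classes}. All slopes of $f_X$ and $c_Y$ lie in $[K-4,K+4]$, which gives monotonicity.

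The welfare is $2\varphi-\sum_j(X_j+Y_j)p_j$. Its slope on $[t_{k-1},t_k]$ is $2d_k\sigma_k$, with $\sigma_k$ as stated. Put $\eta=\gamma/256$. The three numbers $t_kd_k$, $f_X(t_k)/(Kt_k)$ and $(\text{slope of }f_X)/K$ all lie in $[1-\eta,1+\eta]$, and the first is at most $1$. So both $\frac12x_kf_X(t_k)$ and $\frac12Kt_kx_k$ lie in $\sigma_k[1-3\eta,1+3\eta]$, and $3\eta\sigma_k<\gamma/50$.

The windows are disjoint by \eqref{eq:grid}. Hence $1>x_1>\dots>x_M>0$, and $R(x_k)=x_kf_X(t_k)$.
\end{proof}

\subsection{From Equal Revenue to Hardness}

Given $\eps\le1/128$, take $m=\min\{n,\lfloor\log_2(1/\eps)\rfloor-6\}$, with $m=n$ if $\eps=0$, and take $\gamma=2^{-m-4}$. Then $\eps\le\gamma/4$ and $J=\Omega(Q(n,\eps))$. All values are multiples of $\gamma/K$, so scaling turns them into $O(n)$-bit integers.

\begin{proof}[Proof of Theorem~\ref{thm:query} for $\eps\le1/128$]
Take $\beta=1$ or $\beta=-1$. Let $I_j$ be the instance in which only $p_j$ is applied, to the non-additive function. In $I_j$, a $(1-\eps)$-optimal share $x$ has revenue at least
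\[
2(1-\gamma/4)(1+0.48\gamma)>2(1+\gamma/5).
\]
Every response other than $S_{t_{2j}}$ yields at most $2(1+\gamma/50)$. So $x$ incentivizes $S_{t_{2j}}$, and $x\in[(1-\eps)x_{2j},x_{2j}]\subseteq\Xi_{2j}$. No share works for two of the instances, and Lemma~\ref{lem:penalty} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cc} for $\eps\le1/128$]
Take $\beta\in\{2,0,-2\}$. If $X\cap Y=\emptyset$, then $\OPT\le2(1+0.52\gamma)$. Otherwise, every $(1-\eps)$-optimal share has revenue at least $2(1-\gamma/4)(1+0.98\gamma)>2(1+0.7\gamma)$.

The response to $x=0$ is always $[n]$. A share $x>0$ lies in at most one window $\Xi_k$. Its order relative to all other thresholds is then known, and $x_k$ depends only on coordinate $\lceil k/2\rceil$ of $X$ and $Y$. So one probe determines the response, and one more determines its reward. Corollary~\ref{cor:disj} applies.
\end{proof}

\begin{corollary}
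Computing the optimal contract has cost $\Omega(2^n)$ even when $f$ and $c$ are both coverage functions with $O(n^2)$-bit values.
\end{corollary}
\begin{proof}
Repeat the last proof with $\eps=0$, $m=n$, $\beta=2$ and $\gamma=2^{-n^2-n-4}$. Then $|\varphi(t)-H_t|\le\gamma$ for all integers $t\le N$. By Lemma~\ref{lem:coverage}, both $\varphi-\frac13\sum_{j\in X}p_j$ and $\varphi+\sum_{j\in Y}p_j$ are coverage functions. Hence so are $f_X$ and $c_Y$.
\end{proof}

\section{Hardness for Large Ratios and for Supermodular $f$ and $c$}\label{sec:ladder}

\begin{theorem}\label{thm:ladder}
There is a constant $\kappa>0$ for which the following lower bounds hold for a $\rho$-approximation.
\begin{enumerate}
\item[(A)] For $1\le\rho\le\kappa n$, the bound $\Omega(n/\rho)$ holds in all settings of Theorems~\ref{thm:query} and \ref{thm:cc}, with $O(n)$-bit values.
\item[(B)] For $1\le\rho\le\kappa2^n$ and supermodular $f$ and $c$, the bound $\Omega(2^n/\rho)$ holds in both the query model and the communication model.
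\end{enumerate}
\end{theorem}

We first show that when rewards are widely separated, revenue is governed by increases in welfare. This is used again in Section~\ref{sec:value}.

\begin{lemma}\label{lem:tiers}
Let $\mathcal T_0=\{\emptyset\},\mathcal T_1,\mathcal T_2,\dots$ be disjoint families, called tiers, that contain all sets of nonnegative welfare. Suppose that $f(S)\ge2f(S')$ and $f(S)>0$ whenever $S$ is in a higher tier than $S'$. Let $W_i$ be the highest welfare in tiers $0,\dots,i$, and let $g_i=W_i-W_{i-1}$ for $i\ge1$.
\begin{enumerate}
\item[(a)] If $\br(x)\in\mathcal T_i$, then $R(x)\le2g_i$.
\item[(b)] If $g_i>0$, $S\in\mathcal T_i$, $w(S)=W_i$ and $x\le g_i/f(S)$, then $\br(x)$ is in tier $i$ or higher.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), let $S=\br(x)$, and let $S'$ be a set of a lower tier with welfare $W_{i-1}$. Then $xf(S)/2\le x(f(S)-f(S'))\le w(S)-w(S')\le g_i$. For (b), the agent gets at least $W_{i-1}$ from $S$. Sets of lower tiers give him at most $W_{i-1}$, and they lose ties. Note also that $g_i/f(S)\le1$.
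\end{proof}

\paragraph{The Construction.} We use sets $T_0=\emptyset,T_1,\dots,T_\Lambda$ and two functions $A$ and $v$, with $A(T_k)=K(4^k-1)$ and $v(T_k)=k$.
\begin{itemize}
\item For (A), let $\Lambda=n$ and $T_k=\{k\}$. Let $A$ be additive, let $v(S)=\sum_{k\in S}k-10n\binom{|S|}2$, and choose $\beta$ by \eqref{eq:classes}.
\item For (B), let $\Lambda=N$, $T_k=S_k$, $A=K(4^{a}-1)$, $v=a$ and $\beta=0$.
\end{itemize}
Let $L=\lfloor4\rho\rfloor+1\le\Lambda$ and $J=\lfloor\Lambda/L\rfloor$. For $j\in[J]$, the penalty $p_j$ equals $2L$ on the sets $T_k$ with $(j-1)L<k<jL$ and $k$ odd, and is zero elsewhere. Define $p'_j$ in the same way for even $k$. In the communication model, use
\[
f_X=A+(\beta+1)v-\sum_{j\in X}p_j,\qquad c_Y=A+(\beta-1)v+\sum_{j\in Y}p_j'.
\]
In the query model, start from $X=Y=\emptyset$, and let $I_j$ apply $p_j+p'_j$ to a non-additive function.

The penalties change second differences by at most $4\Lambda$. In (A), the second differences of $v$ equal $-10n$, so \eqref{eq:classes} holds. In (B), those of $A$ are at least $9K$, so both functions are supermodular for large $K$. Take $K$ large enough that, in addition, both functions are monotone and $K4^k/2\le f(T_k)\le K4^k$ for $k\ge1$. In (A), an integer $K=O(n^2)$ suffices.

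\begin{proof}[Proof of Theorem~\ref{thm:ladder}]
All sets other than the $T_k$ have negative welfare, so Lemma~\ref{lem:tiers} applies with $\mathcal T_k=\{T_k\}$. The welfare of $T_k$ is $2k$, or $2k-2L$ if $T_k$ is penalized. The sets $T_{jL}$ are never penalized, so $g_k\le2L$ and $g_{jL}\ge2$ always hold.

Call $j$ \emph{full} if both $p_j$ and $p'_j$ are applied. In that case $g_k=0$ for $(j-1)L<k<jL$, and $g_{jL}=2L$. For every other $k$, one of the two preceding sets is unpenalized, so $g_k\le4$. By Lemma~\ref{lem:tiers}, $\OPT\le8$ if no index is full, and $\OPT\ge2L>8\rho$ otherwise.

\emph{Queries.} In $I_j$, a $\rho$-approximation $x$ has revenue above $8$. So it incentivizes $T_{jL}$, and $8<xf(T_{jL})\le4L$. Thus $8<xK4^{jL}\le8L$, which determines $j$. Lemma~\ref{lem:penalty} gives the bound $\Omega(J)$.

\emph{Communication.} Given $x$, let $j\in\{0,\dots,J\}$ be largest with $xf(T_{jL})\le2$. This index does not depend on $X$ or $Y$. By Lemma~\ref{lem:tiers}(b), the response is some $T_k$ with $k\ge jL$. If $j=J$, none of these sets is penalized. If $j<J$, every $k\ge(j+2)L$ has $xf(T_k)>2^{L+1}>4L$, and is excluded by Lemma~\ref{lem:tiers}(a). So coordinates $j+1$ and $j+2$ determine the response and its reward. Corollary~\ref{cor:disj}, with $\theta=8$, gives the bound $\Omega(J)$.
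\end{proof}

\section{An Optimal Approximation Scheme}\label{sec:scheme}

\begin{theorem}\label{thm:scheme}
Suppose that $f$ or $c$ is monotone and subadditive. The other may be any nonnegative function that vanishes on $\emptyset$. For every $0\le\eps\le1/2$, a deterministic algorithm finds a $(1-\eps)$-optimal contract with $O(Q(n,\eps))$ value and best-response queries, and never queries $x=1$.
\end{theorem}

We first bound the number of separated values of a subadditive function. We then give a search procedure whose length is controlled by this number.

\subsection{Counting the Values of a Subadditive Function}

A \emph{shell} is an interval $(2^e,2^{e+1}]$ with $e\in\mathbb Z$. Let $P_v(\eta)$ be the largest number of positive values of $v$ that pairwise differ by a factor greater than $1+\eta$.

\begin{lemma}\label{lem:shells}
Let $v$ be monotone and subadditive on $n$ actions, with $v(\emptyset)=0$. Its positive values meet at most $3n$ shells, and $P_v(\eta)\le6Q(n,\eta)$ for $0<\eta\le1$.
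\end{lemma}
\begin{proof}
Let $\nu(e)=|\{S:v(S)\le2^e\}|$. Suppose that $v(T)\in(2^e,2^{e+1}]$. If $v(S)\le2^{e-1}$, then
\[
2^{e-1}<v(T)-v(S)\le v(S\sd T)\le v(T)+v(S)\le2^{e+2}.
\]
The map $S\mapsto S\sd T$ is injective, so $\nu(e+2)\ge2\nu(e-1)$.

Let $e_1>e_2>\cdots$ index the shells met by $v$. Since $e_{i+3}+2\le e_i-1$, induction gives $\nu(e_i+2)\le2^{n-\lfloor(i-1)/3\rfloor}$. The left side is at least $2$, so $i\le3n$. A shell contains at most $1+1/\log_2(1+\eta)\le2/\eta$ separated values. Summing over the shells gives $P_v(\eta)\le3\sum_{i=1}^n\min\{2^i,2/\eta\}\le6Q(n,\eta)$.
\end{proof}

\subsection{The Search}

The procedure $\textsc{Sweep}(\eta,r_0)$ starts with $x=0$ and $r=r_0$. While $x<1/(1+\eta)$ and $F(x)>0$, it performs
\[
x\leftarrow\min\Big\{\frac1{1+\eta},\ \frac{(1+\eta)^2r}{F(x)}\Big\},\qquad r\leftarrow\max\{r,R(x)\}.
\]
It returns the best share visited. Each iteration takes one best-response query and one value query.

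\begin{lemma}\label{lem:sweep}
Let $0<\eta\le1$ and $0<r_0<\OPT/(1+\eta)^2$. Then \textsc{Sweep} returns a share with revenue at least $\OPT/(1+\eta)^2$. The number of iterations is
\[
O\big(\eta^{-1}\log(\OPT/r_0)+\min\{P_f(\eta),\,P_c(\eta/2)+1/\eta\}\big).
\]
\end{lemma}
\begin{proof}
We always have $R(x)\le r\le\OPT$. Consider an iteration that moves from $x$ to $x'$ and is not the last. Then $x'=(1+\eta)^2r/F(x)\ge(1+\eta)^2x$. If $F(x')\ge F(x)/(1+\eta)$, then $r$ grows by a factor of at least $1+\eta$. This happens $O(\eta^{-1}\log(\OPT/r_0))$ times.

Otherwise, call the iteration a \emph{drop}. The values $F(x)$ at the starts of drops are separated, so there are at most $P_f(\eta)$ drops. We can also count drops through $c$. Only $O(1/\eta)$ iterations have $x'>1/2$. For a drop with $x'\le1/2$, Observation~\ref{obs:basic} gives
\[
c(\br(x))-c(\br(x'))\ge\tfrac12(F(x)-F(x'))>\tfrac\eta2F(x')\ge\tfrac\eta2c(\br(x')).
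\]
The cost of the response is non-increasing in the share, so there are at most $P_c(\eta/2)$ such drops.

For correctness, a share $y$ passed over in a move from $x$ to $x'$ satisfies $R(y)\le x'F(x)\le(1+\eta)^2r$. A share $y$ beyond the final $x$ satisfies $R(y)\le F(x)$, which is either $0$ or $(1+\eta)R(x)$. So the final value of $r$ is at least $\OPT/(1+\eta)^2$. This exceeds $r_0$, so it is the revenue of a visited share.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scheme}]
If $\eps<2^{-n}$, query all values. Otherwise compute $W=w(\br(0))$. If $W=0$, every share is optimal. If $W>0$, run $\textsc{Sweep}(1,W/2^{n+3})$. By Observation~\ref{obs:basic}(c) and Lemmas~\ref{lem:shells} and \ref{lem:sweep}, it takes $O(n)$ queries and finds a revenue $r_1\in[\OPT/4,\OPT]$.

Now run $\textsc{Sweep}(\eps/2,r_1/4)$. It finds a revenue of at least $\OPT/(1+\eps/2)^2\ge(1-\eps)\OPT$, using $O(1/\eps+Q(n,\eps))$ queries. Both $n$ and $1/\eps$ are at most $Q(n,\eps)$.
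\end{proof}

The algorithm transfers to the communication model. The proof is in Appendix~\ref{app:protocol}.

\begin{proposition}\label{prop:protocol}
Suppose that all values are $b$-bit integers. If $f$ or $c$ is subadditive and $2^{-n}\le\eps\le1/2$, a $(1-\eps)$-optimal contract can be found at cost $O(Q(n,\eps)+b)$. For arbitrary $f$ and $c$, an optimal contract can be found at cost $O(2^n+nb)$.
\end{proposition}

\section{Approximation Without a Best-Response Oracle}\label{sec:value}

\begin{theorem}\label{thm:value}
Let $f$ be submodular and $c$ supermodular, and let $s$ be an integer.
\begin{enumerate}
\item[(i)] For $1\le s\le n$, a deterministic algorithm finds a $(200s^2)^{\lceil n/s\rceil}$-approximation with at most $n+2^s$ value queries.
\item[(ii)] For $\log_2n\le s\le n/576$, a protocol that makes no best-response queries and finds an $s^{n/(288s)}$-approximation needs more than $2^s$ bits. An algorithm that makes only value queries needs more than $2^s$ of them, even if $f$ or $c$ is additive.
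\end{enumerate}
\end{theorem}

Taking $s=\Theta(\log n)$ shows that a polynomial budget gives the ratio $2^{\Theta(n\log\log n/\log n)}$, with constants depending on the degree of the polynomial. Taking $s=\Theta(n)$ shows that any polynomial ratio needs a budget of $2^{\Omega(n)}$.

\subsection{The Algorithm}

The algorithm selects one group of at most $s$ actions and searches it exhaustively. The group is chosen so that the other actions are either unattractive to the agent or negligible.

\begin{proof}[Proof of Theorem~\ref{thm:value}(i)]
For $x\le1$, the agent's utility $(1-x)f-c$ is subadditive on disjoint sets. Query all singletons, and call $i$ \emph{useful} if $w_i=w(\{i\})>0$. If no action is useful, then $\OPT\le W=0$.

A useful action alone gives the agent $w_i(1-x/z_i)$, where $z_i=w_i/f(\{i\})$. Sort the useful actions by increasing $z_i$, and cut the list into at most $\lceil n/s\rceil$ consecutive groups $G_1,G_2,\dots$ of size at most $s$. Let $\mu_\ell=\max_{i\in G_\ell}w_i$ and $C=200s^2$. Choose $j$ to maximize $C^j\mu_j$. Then $\mu_\ell\le C^{j-\ell}\mu_j$ for all $\ell$, so
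\begin{equation}\label{eq:groups}
\OPT\le s\sum_\ell\mu_\ell\le2sC^{j-1}\mu_j,\qquad E:=s\sum_{\ell>j}\mu_\ell\le\frac{\mu_j}{100s}.
\end{equation}

Query all subsets of $G_j$. Let $V(y)=\max_{S\subseteq G_j}(w(S)-yf(S))$ and $\tau=\min_{i\in G_j}z_i$. Clearly $U\ge V$. For $y\in[\tau,1]$, no action of an earlier group has positive utility on its own, and neither does any action that is not useful. By subadditivity, $U(y)\le V(y)+E$. This also holds for $y>1$, where $U(y)=V(y)=0$.

For $t\ge0$, put $y_t=2^{t-1}\tau$ and $D_t=V(y_t)-V(y_{t+1})$. Then $\sum_tD_t=V(\tau/2)\ge\mu_j/2$. The algorithm outputs the share $y_t$ with the largest $D_t$; call this largest value $D$. Since $D>0$, we have $y_t<1$. Since $2y_t\ge\tau$, Observation~\ref{obs:basic}(b) gives
\[
R(y_t)\ge U(y_t)-U(2y_t)\ge D-E .
\]

It remains to bound $D$. Let $F_t$ be the reward of a set attaining $V(y_t)$. Evaluating this set at $y_{t+1}$ and at $y_{t-1}$ gives $D_t\le y_tF_t$ and, for $t\ge1$, $y_tF_t\le2D_{t-1}\le2D$. Consider the indices $t\ge1$ for which $F_t$ lies in a given shell, and let $t'$ be the last one. Their contribution to $\sum_tD_t$ is at most $\sum_{t\le t'}y_t\cdot2F_{t'}\le4y_{t'}F_{t'}\le8D$.

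By Lemma~\ref{lem:shells} applied to $G_j$, at most $3s$ shells occur. Thus $\mu_j/2\le D+24sD$, and $D\ge\mu_j/(50s)$. By \eqref{eq:groups}, the revenue is at least $\mu_j/(100s)\ge\OPT/C^j$.
\end{proof}

\subsection{A Gadget with a Constant Gap}

\begin{lemma}\label{lem:gadget}
For every sufficiently large multiple $k$ of $8$, there are $J\ge2^{k/6}$ and submodular functions $\Gamma_X$ on $[k]$, for $X\subseteq[J]$, with $\Gamma_X(\emptyset)=0$ and
\[
\max_S(\Gamma_X+\Gamma_Y)(S)=1\ \text{ if }X\cap Y\ne\emptyset,\qquad
\max_S(\Gamma_X+\Gamma_Y)(S)\le\tfrac{33}{34}\ \text{ otherwise}.
\]
For each $S$, the value $\Gamma_X(S)$ depends on at most one bit of $X$.
\end{lemma}
\begin{proof}
Greedily choose sets $C_1,\dots,C_J$ of size $k/2$ with $|C_i\sd C_j|>k/4$ for $i\neq j$. This gives $J\ge\binom k{k/2}/\sum_{i\le k/4}\binom ki\ge2^{0.18k}/(k+1)\ge2^{k/6}$. Put $\psi(d)=\max\{k/8-d,0\}^2$ and
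\[
\Gamma_X(S)=\frac{32}{17k^2}\Big(|S|(k-|S|)+\sum_{j\in X}\psi(|S\sd C_j|)\Big).
\]
The four sets in a second difference are within distance $2$ of each other. So at most one index $j$ contributes a nonzero term on any of them. Its second difference is $\pm(\psi(d)-2\psi(d+1)+\psi(d+2))$ for some $d$, which is at most $2$. The second difference of $|S|(k-|S|)$ is $-2$, so $\Gamma_X$ is submodular.

The two bracketed terms in $\Gamma_X+\Gamma_Y$ sum to at most $k^2/2+2k^2/64$, with equality at $C_j$ for $j\in X\cap Y$. If $X\cap Y=\emptyset$, they sum to at most $k^2/2+k^2/64$.
\end{proof}

\subsection{Stacking the Gadgets}

Let $k=24s$, $m=\lfloor(n-1)/(3k)\rfloor$ and $V_\ell=(1+k/34)^\ell$. We define the actions in the order of their indices.
\begin{itemize}
\item Action $1$ is \emph{plain} and has value $1$.
\item Each level $\ell=1,\dots,m$ begins with a block $B_\ell$ of $k$ actions of value $0$, identified with $[k]$. Then, for $h=1,\dots,k$, it has a \emph{linked} action of value $V_{\ell-1}h/34$, followed by a \emph{plain} action of value $V_{\ell-1}(1+h/34)$.
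\item Any remaining actions are plain and have value $0$.
\end{itemize}
Two actions are \emph{compatible} if both lie in the same $B_\ell$, or if one lies in $B_\ell$ and the other is a linked action of level $\ell$. Let $u(S)$ be the total value of $S$, minus $Z$ for each incompatible pair in $S$. This function is submodular. Let $A(S)=\sum_{i\in S}K^i$, and define
\[
f_X(S)=A(S)+u(S)+\sum_{\ell}V_{\ell-1}\Gamma_X(S\cap B_\ell),\qquad
c_Y(S)=A(S)-\sum_\ell V_{\ell-1}\Gamma_Y(S\cap B_\ell).
\]
Then $f_X$ is submodular, $c_Y$ is supermodular, and the welfare $w$ is submodular.

Choose $Z$ so that every set containing an incompatible pair has negative welfare. Then choose $K\ge8V_m$ so that both functions are monotone, and so that $K^i/2\le f_X(S)\le2K^i$ whenever $\max S=i$. Both choices can be made independently of $X$ and $Y$, and all numbers have polynomial length.

For the additive variants, use $(A+w,A)$ or $(A,A-w)$. They have the same welfare and, for large $K$, satisfy the same bounds. The following proof applies to all three versions.

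\begin{proof}[Proof of Theorem~\ref{thm:value}(ii)]
Apply Lemma~\ref{lem:tiers}, with $\mathcal T_i$ consisting of the sets whose largest action is $i$. A set with no incompatible pair is either a single plain action, or a subset of some $B_\ell$ together with at most one linked action of level $\ell$.

The best welfare before level $\ell$ is $V_{\ell-1}$, and $B_\ell$ alone cannot exceed it. The best welfare using the $h$-th linked action of that level is $V_{\ell-1}(1+h/34)$ if $X\cap Y\ne\emptyset$. Otherwise it is at most $V_{\ell-1}(1+(h-1)/34)$. Hence $g_1=1$, and for $i>1$:
\begin{itemize}
\item If $X\cap Y\ne\emptyset$, then $g_i=V_{\ell-1}/34$ for the linked actions of each level $\ell$, and $g_i=0$ elsewhere.
\item If $X\cap Y=\emptyset$, then $g_i=V_{\ell-1}/34$ for the plain actions of each level $\ell$, and $g_i=0$ elsewhere.
\end{itemize}
Rewards within a tier differ by a factor of at most $4$. So in both cases Lemma~\ref{lem:tiers}(b) gives $\OPT\ge V_{m-1}/136$. For large $n$ we have $k\ge34^2$. Also $m\ge n/(3k)-1$ and $n\ge24k$. Therefore
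\[
\frac{\OPT}2\ge\frac{V_{m-1}}{272}>k^{(m-3)/2}\ge k^{n/(12k)}\ge s^{n/(288s)}.
\]

It follows that an $s^{n/(288s)}$-approximation $x$ has revenue above $2$. Let $i=\max\br(x)$. By Lemma~\ref{lem:tiers}(a), $g_i>1$. So $i$ is linked if $X\cap Y\neq\emptyset$, and plain otherwise. Moreover, $2<R(x)\le2V_m$ implies $K^{-i}<x\le4V_mK^{-i}$. These intervals are disjoint, so $x$ alone determines $i$, and therefore solves disjointness.

By Lemma~\ref{lem:disj}, a protocol needs $\Omega(J)=\Omega(2^{4s})$ bits. Alice can simulate a value query with at most $m\le n$ probes, so an algorithm needs $\Omega(2^{4s}/n)$ value queries. Both quantities exceed $2^s$, since $s\ge\log_2n$.
\end{proof}

\appendix

\section{Omitted Proofs}

\subsection{Missing Proof from Section~\ref{sec:model}}\label{app:disj}

We use Razborov's corruption bound.

\begin{fact}[\cite{Raz92}]
Let $J=4\ell-1$. For $i\in\{0,1\}$, let $\mathcal D_i$ be uniform on pairs of $\ell$-element subsets of $[J]$ that have exactly $i$ common elements. There are constants $\kappa_1,\kappa_2>0$ such that, for large $J$, every rectangle $\mathcal R=\mathcal X\times\mathcal Y$ satisfies $\mathcal D_1(\mathcal R)\ge\kappa_1\mathcal D_0(\mathcal R)-2^{-\kappa_2J}$.
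\end{fact}

\begin{proof}[Proof of Lemma~\ref{lem:disj}]
By ignoring at most three coordinates, assume $J=4\ell-1$. Repeat the protocol a constant number of times, take the majority, and fix the coins. This gives a deterministic protocol whose error under each of $\mathcal D_0$ and $\mathcal D_1$ is at most a constant $\delta$, chosen so that $\kappa_1(1-\delta)-\delta\ge\kappa_1/2$. Let its last message be the answer. Suppose that it uses at most $\theta J$ bits plus probes, where $\theta<1/2$.

The \emph{record} of a run consists of the transcript and, for each party, the set of positions probed together with the bits found there. The order of the probes is not recorded.

The inputs with a given record form a rectangle. Indeed, $(X,Y)$ has that record exactly when the following condition on $X$, and the symmetric condition on $Y$, both hold. The set $X$ agrees with the bits recorded for Bob's probes. Moreover, when Alice runs on $X$ with the recorded incoming messages and probe answers, she sends the recorded messages and probes exactly the recorded positions.

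Sum the corruption bound over the records with answer ``disjoint''. If there are $\nu$ of them, then $\delta\ge\kappa_1(1-\delta)-\nu2^{-\kappa_2J}$, so $\nu\ge\frac{\kappa_1}{2}2^{\kappa_2J}$. On the other hand, with $h$ denoting binary entropy,
\[
\nu\le2^{\theta J+1}\Big(\sum_{i\le\theta J}\binom Ji2^i\Big)^2\le2^{1+(3\theta+2h(\theta))J}.
\]
Hence $\theta$ is bounded below by a positive constant.
\end{proof}

\subsection{Missing Proof from Section~\ref{sec:scheme}}\label{app:protocol}

\begin{proof}[Proof of Proposition~\ref{prop:protocol}]
For the first claim, Alice runs the algorithm of Theorem~\ref{thm:scheme}. The only cost value she needs is $c(\br(0))$, which Bob finds with one query and sends to her.

For the second claim, we use the random-order technique of \cite{Cha99}. For $S$ with $f(S)>0$, let $\zeta(S)$ be the largest share $x$ with $F(x)\ge f(S)$, or $0$ if there is none. Then $\OPT=\max_S\zeta(S)f(S)$, and the share $\zeta(S)$ of a maximizing set is optimal. Each $\zeta(S)$ is $0$, $1$, or a point where the agent is indifferent between two sets of different rewards. So it lies in the set $\Phi$ of fractions in $[0,1]$ with denominator at most $2^b$.

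Alice goes through the sets in random order, keeping the largest value $r$ of $\zeta(S)f(S)$ seen so far, initially $0$. She tests whether $\zeta(S)f(S)>r$ with one query, at the least element of $\Phi$ above $r/f(S)$. If there is no such element, the test fails. When the test succeeds, she finds $\zeta(S)$ by binary search over $\Phi$, with $O(b)$ queries.

The $i$-th test succeeds with probability at most $1/i$, so there are $O(n)$ successes in expectation. The expected cost is therefore at most $2^n+O(nb)$. Stopping at three times this bound gives success probability at least $2/3$.
\end{proof}

\end{document}
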